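\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\begin{document}
\title{Polynomial configurations in subsets of $\F_q^{\infty}$ of large Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which polynomial equations $x_0=F(x_1,\ldots,x_s)$ of degree less than $q$ have a solution in distinct points of every compact subset of $\F_q^\infty=\F_q[[t]]$ of Hausdorff dimension close to $1$. No Fourier decay is assumed. In particular, every such set contains a progression $x,\ x+y,\ x+2y+y^2$. The corresponding statement in $\mathbb{R}$ is false.
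\end{abstract}

\section{Introduction}
Let $q$ be an odd prime. Ellenberg and Gijswijt \cite{EG}, building on work of Croot, Lev and Pach \cite{CLP}, proved that subsets of $\F_q^N$ without three-term arithmetic progressions have exponentially small density. Behrend's construction \cite{Behrend} shows that no such power saving holds in the integers.

Fraser \cite{Fraser20} found that this difference persists for fractals. A compact subset of $\F_q^\infty$ of Fourier dimension close to $1$ contains a three-term progression, while Shmerkin \cite{Shmerkin} has given a progression-free subset of $\mathbb{R}$ of Fourier dimension $1$. Hausdorff dimension cannot replace Fourier dimension here. Identify $\F_q^\infty$ with the ring $\OO=\F_q[[t]]$. Following the real constructions of Keleti \cite{Keleti} and M\'ath\'e \cite{Mathe}, Fraser \cite{Fraser16} showed that a polynomial equation of degree $D<q$ can be avoided by a subset of $\OO$ of Hausdorff dimension $1/D$. Thus linear equations can be avoided in full dimension. This leaves open whether large Hausdorff dimension is enough when the equation is nonlinear.

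On the real line, Fraser, Guo and Pramanik \cite{FGP} found the patterns $x,\ x+y,\ x+Q(y)$ under ball and Fourier decay conditions of the type introduced by \L aba and Pramanik \cite{LP}. The Fourier condition has since been removed in some circumstances, for example for sets of large Hausdorff content, for rescaled patterns, and on the torus; see \cite{CLS,Hong,Krause,KdO,Zhu}. Over general local fields, polynomial progressions are known to occur in sets of positive density \cite{KMPW}. We answer the question in $\F_q^\infty$ as follows.

\begin{theorem}\label{classification}
Let $q$ be an odd prime, let $s\ge2$, and let $F\in\OO[x_1,\ldots,x_s]$ have degree less than $q$. The following are equivalent.
\begin{enumerate}
\item There is $\eps>0$ such that every compact $E\subset\F_q^\infty$ with $\dim_H E>1-\eps$ contains distinct points $x_0,\ldots,x_s$ with $x_0=F(x_1,\ldots,x_s)$.
\item Every compact $E\subset\F_q^\infty$ with $\dim_H E=1$ contains such points.
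\item $F(x,\ldots,x)=x$, and some monomial of $F$ involves two different variables.
\end{enumerate}
\end{theorem}

For example, if $Q(0)=0$ and $2\le\deg Q<q$, then every compact set of dimension close to $1$ contains three distinct points $x,\ x+y,\ x+Q(y)$. This includes patterns such as $x,\ x+y,\ x+2y+y^2$, which resemble arithmetic progressions at small scales. In $\mathbb{R}$, this pattern is avoided by sets of dimension arbitrarily close to $1$ (see Section \ref{remarks}).

The positive half of Theorem \ref{classification} holds in every degree, and for power series. Write $\OO\langle x_1,\ldots,x_s\rangle$ for the ring of power series over $\OO$ whose coefficients tend to $0$. We call a polynomial or power series $F$ a \textbf{mean} if $F(x,\ldots,x)=x$ as a formal identity. A mean is \textbf{flat} if there are $\varphi_1,\ldots,\varphi_s$ in the fraction field of $\OO\langle x\rangle$, not all zero, such that
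\begin{equation}\label{flat}
\varphi_j(x_j)\,\partial_iF=\varphi_i(x_i)\,\partial_jF\qquad\text{for all }i,j.
\end{equation}
This is the differential form of the condition of Elekes and R\'onyai \cite{ER}.

\begin{theorem}\label{main}
Let $F\in\OO\langle x_1,\ldots,x_s\rangle$ be a mean that is not flat. For every $\eta>0$ there is $\eps>0$ such that every compact $E\subset\F_q^\infty$ with $\dim_HE>1-\eps$ satisfies
\[\dim_H\{\mathbf x\in E^s:F(\mathbf x)\in E\}\ge s-\eta.\]
If $\eta$ is small enough in terms of $F$, this set contains a point for which $x_1,\ldots,x_s,F(\mathbf x)$ are distinct.
\end{theorem}

The main new ingredient is a counting theorem in the finite rings $\OO_N=\OO/t^N\OO$. It is uniform over all means, of any degree.

\begin{theorem}\label{counting}
For every $s\ge2$ and $\eta>0$ there are $\eps>0$ and $N_0$, depending only on $q,s,\eta$, with the following property. If $N\ge N_0$, if $F\in\OO_N[x_1,\ldots,x_s]$ is a mean, and if $A\subset\OO_N$ has at least $q^{(1-\eps)N}$ elements, then
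\[\#\{\mathbf x\in A^s:F(\mathbf x)\in A\}\ge q^{(s-\eta)N}.\]
\end{theorem}

For arithmetic progressions this follows from the Ellenberg--Gijswijt theorem by restricting to a small random subspace \cite{Fraser20,FL}. A nonlinear $F$ does not preserve such subspaces. It does become linear on points that agree modulo $t^{\lceil N/2\rceil}$, but there are far too few of those. We instead choose a random subspace in the first block of digits only, and carry all the later digits along as matrix indices in the rank argument of \cite{CLP,EG}. Up to a matrix of small rank, the nonlinear terms then contribute only a polynomial of very low degree. The polynomial method has previously been applied to nonlinear two-point patterns by Green \cite{Green}, and with weighted degrees to nilpotent groups in \cite{BCCGU,Petrov}.

We pass from Theorem \ref{counting} to Theorem \ref{main} by comparing a main term with an error term, as in \cite{Fraser20,LP}. A smoothing inequality takes the place of Fourier decay, and we begin by proving it.

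\section{Analysis on $\F_q^\infty$}
\subsection{The ring $\OO$ and its power series}
The coefficient of $t^n$ in $x\in\OO$ is the $n$th \textbf{digit} of $x$, and $|x|=q^{-n}$ if the first nonzero digit is the $n$th. A \textbf{ball of level $n$} is a coset of $t^n\OO$, and a \textbf{cube of level $n$} is a product of such balls. We write $dx$ for Haar probability measure.

An element of $\OO\langle x_1,\ldots,x_k\rangle$ reduces to a polynomial modulo $t^n$, so it maps each cube of level $n$ into a ball of level $n$. Its Taylor coefficients at any point of $\OO^k$ lie in $\OO$. For a mean, the chain rule gives
\begin{equation}\label{sumone}
\sum_i\partial_iF(x,\ldots,x)=1.
\end{equation}

\begin{lemma}\label{sublevel}
If $G\in\OO\langle x_1,\ldots,x_k\rangle$ is nonzero, there are $C,c>0$ such that $\{|G|\le q^{-m}\}$ has measure at most $Cq^{-cm}$ for all $m\ge0$. Consequently the zero set of $G$ has Hausdorff dimension at most $k-c$.
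\end{lemma}
\begin{proof}
We may assume that $G$ is not divisible by $t$. We use the Weierstrass preparation theorem \cite[Section 2.2]{Bosch}: after a substitution $x_i\mapsto x_i+x_k^{e_i}$ $(i<k)$, the series $G$ is a unit times a monic polynomial in $x_k$, of degree $e$ say. The substitution preserves measure. If $e=0$ there is nothing to prove. Otherwise fix $x_1,\ldots,x_{k-1}$. The inequality $|G|\le q^{-m}$ places $x_k$ within $q^{-m/e}$ of one of $e$ roots in an algebraic closure, and this has probability at most $eq^{-m/e}$. For the last assertion, every cube of level $m$ that meets the zero set lies in $\{|G|\le q^{-m}\}$.
\end{proof}

\subsection{A smoothing inequality}
Fix an index $a$, and write $F=F(x,Y)$, where $x=x_a$ and $Y$ lists the other variables. Define $Z_a:\OO^{2s}\to\OO^4$ by
\[Z_a(x,x',Y,Y')=\bigl(F(x,Y),F(x',Y),F(x,Y'),F(x',Y')\bigr).\]

\begin{lemma}\label{minor}
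If the mean $F$ is not flat, then for some $a$ the Jacobian matrix of $Z_a$ has a nonzero $4\times4$ minor.
\end{lemma}
\begin{proof}
Let $I=\{i:\partial_iF\ne0\}$. This set is nonempty by \eqref{sumone}, and $F$ is flat if $|I|=1$. So assume $|I|\ge2$, and put $R_{ij}=\partial_iF/\partial_jF$ for $i,j\in I$. Suppose that for every $a$ there is a nontrivial relation
\[c_1\,dF(x,Y)+c_2\,dF(x',Y)+c_3\,dF(x,Y')+c_4\,dF(x',Y')=0\]
over the fraction field. Its $dY$ or its $dY'$ components show that $\nabla_YF(x,Y)$ and $\nabla_YF(x',Y)$ are proportional. Hence $R_{ij}$ does not depend on $x_a$ when $a\notin\{i,j\}$, and so $R_{ij}=R_{ij}(x_i,x_j)$.

Now let $i,j\in I$ be distinct and take $a=i$. Eliminating $c_1,\ldots,c_4$ from the $dx_i,dx_i',dx_j,dx_j'$ components gives
\[R_{ij}(x_i,x_j)R_{ij}(x_i',x_j')=R_{ij}(x_i',x_j)R_{ij}(x_i,x_j').\]
Fix $j$. Specializing the primed variables, we obtain $R_{ij}=\varphi_i(x_i)/\psi_i(x_j)$. Since $R_{ij}/R_{i'j}=R_{ii'}$ does not depend on $x_j$, the $\psi_i$ are constant multiples of one another. We can normalize them all to equal one function $\varphi_j$. With $\varphi_i=0$ for $i\notin I$, this gives \eqref{flat}, a contradiction.
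\end{proof}

For bounded real functions on $\OO$, put
\[\Lambda(f_1,\ldots,f_s;h)=\int_{\OO^s}f_1(x_1)\cdots f_s(x_s)\,h(F(\mathbf x))\,d\mathbf x.\]
The next lemma is an ultrametric relative of inequalities of Bourgain \cite{Bourgain} and Christ \cite{Christ}. The use of the map $Z_a$ follows Tao's work on expanding polynomials \cite{Tao}.

\begin{lemma}\label{smoothing}
If the mean $F$ is not flat, there are $C>0$ and $0<c\le1$ such that
\[|\Lambda(f_1,\ldots,f_s;h)|\le Cq^{-cn}\|f_1\|_\infty\cdots\|f_s\|_\infty\|h\|_\infty\]
whenever $h$ has integral zero on every ball of level $n$.
\end{lemma}
\begin{proof}
Normalize the functions to be bounded by $1$. Take $Z=Z_a$ and a nonzero minor $J$ from Lemma \ref{minor}. Two applications of the Cauchy--Schwarz inequality give
\[|\Lambda|^4\le\int_{\OO^{2s}}(h\otimes h\otimes h\otimes h)\circ Z.\]
Let $m=\lfloor n/2\rfloor$. By Lemma \ref{sublevel}, it suffices to show that the set $\{|J|>q^{-m}\}$, which is a union of cubes of level $m$, contributes zero.

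On such a cube, fix all the variables except the four to which $J$ refers, and write those four as $w_0+t^mv$ with $v\in\OO^4$. Let $M$ be the $4\times4$ Jacobian matrix at $w_0$. Taylor expansion gives
\[Z(w_0+t^mv)=Z(w_0)+t^mM\bigl(v+t^mM^{-1}R(v)\bigr),\qquad R\in\OO\langle v\rangle^4.\]
Since $|\det M|>q^{-m}$, the entries of $t^mM^{-1}$ lie in $t\OO$. Thus $v\mapsto v+t^mM^{-1}R(v)$ is an isometric bijection of $\OO^4$, and $Z$ is uniformly distributed on a coset of $t^mM\OO^4$. This group contains $t^{2m}\OO^4$, so the coset is a union of cubes of level $n$. The integral of $h\otimes h\otimes h\otimes h$ over each of these cubes is zero.
\end{proof}

\section{A Varnavides-type theorem for nonlinear equations}
A monomial over $\F_q$ is \textbf{reduced} if all its exponents are at most $q-1$. We identify functions on $\F_q^d$ with linear combinations of reduced monomials. By Hoeffding's inequality,
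\begin{equation}\label{hoeffding}
\begin{gathered}
\text{at most $q^de^{-d/32}$ reduced monomials in $d$ variables}\\
\text{have degree $\le\tfrac38(q-1)d$,}
\end{gathered}
\end{equation}
and the same bound holds for those of degree at least $\frac58(q-1)d$.

\subsection{Triangular means}
\begin{definition}
Let $V=\OO_n$, identified with $\F_q^n$, and let $\lambda\in\OO$ be such that $1-\lambda$ is a unit. A \textbf{triangular mean} with $r$ levels, degree $D$ and slope $\lambda$ is a map $F:V^r\times V^r\to V^r$ with $F(x,x)=x$ whose components have the form
\[F_l(x,y)=(1-\lambda)x_l+\lambda y_l+\kappa_l(x_1,\ldots,x_{l-1};y_1,\ldots,y_{l-1}).\]
Here each coordinate of $\kappa_l$ is a polynomial over $\F_q$ of degree at most $D$.
\end{definition}

\begin{proposition}\label{tower}
For all integers $r\ge0$, $D\ge1$ and all $0<\eta<1$ there is $\eps>0$ such that the following holds for all $n$ that are large in terms of $q,r,D,\eta$. Let $F$ be a triangular mean with $r$ levels, degree $D$ and slope $\lambda$. Assume that either $\lambda\in\F_q$, or $|\lambda-\lambda_0|\ge q^{-\eps n}$ for every $\lambda_0\in\F_q$. If $A\subset V^r$ has density at least $q^{-\eps n}$, then the proportion of pairs $(x,y)$ with $x,y,F(x,y)\in A$ is at least $q^{-\eta n}$.
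\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$ and $\sigma=\eta/10$. Choose $0<\tau\le\sigma/24$ so small that, for large $n$, there are at most $e^{\sigma n/64}$ monomials of degree at most $\tau n$ in $(r+1)n$ variables. Put
\[\gamma=\min\Bigl\{\frac{\sigma}{64},\frac{\tau^2}{2rq^2D^{2r}}\Bigr\},\qquad \eta'=\frac{\gamma}{4\log q},\qquad \delta=q^{-\eta'n}.\]
Choose $\eps\le\eta'/25$ so small that the proposition for $(r-1,D,\eta')$ holds with $2\eps$.

\smallskip\noindent\textbf{Step 1: the fibres.}
Write $V^r=V\times W$, where $W=V^{r-1}$, and
\[F\bigl((x,a),(y,b)\bigr)=\bigl(L(x,y),\Phi_{x,y}(a,b)\bigr),\qquad L(x,y)=(1-\lambda)x+\lambda y.\]
Since $1-\lambda$ is a unit, $a\mapsto\Phi_{x,y}(a,b)$ is a bijection of $W$. Let $A_x=\{a:(x,a)\in A\}$, and let $\rho(x,y)$ be the proportion of $(a,b)\in W^2$ for which
\[a\in A_x,\qquad b\in A_y,\qquad \Phi_{x,y}(a,b)\in A_{L(x,y)}.\]
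We suppose that the average of $\rho$ over $V^2$ is less than $q^{-\eta n}$, and seek a contradiction.

Let $B$ be the set of $x$ for which $A_x$ has density at least $q^{-\eps n}/2$. Then $B$ has density at least $q^{-\eps n}/2$. Each $\Phi_{x,x}$ is a triangular mean with $r-1$ levels, so the induction hypothesis gives
\begin{equation}\label{diagonal}
\rho(x,x)\ge\delta\qquad(x\in B).
\end{equation}

\smallskip\noindent\textbf{Step 2: a random subspace of the first level.}
Let $P\subset\OO$ be the $\F_q$-span of $1,\lambda,\ldots,\lambda^{23}$, and let $P^+=P+\lambda P$. If $\lambda\in\F_q$, then $P=P^+=\F_q$. Otherwise let $\lambda_0$ be the residue of $\lambda$ modulo $t$. Any nonzero polynomial over $\F_q$, evaluated at $\lambda$, is a power of $\lambda-\lambda_0$ times a unit, and so $\dim P=24$. In both cases $\dim P^+\le\frac{25}{24}\dim P$, and every nonzero element of $P$ has absolute value at least $q^{-23\eps n}$.

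Put $U=P^k$ and $U^+=(P^+)^k$, where $k$ is chosen so that $d=\dim U$ lies in $[\sigma n,2\sigma n]$. The formula for $L$ defines a map $U\times U\to U^+$. Choose $v_0,\ldots,v_k\in V$ independently and uniformly, and define
\[\iota:U^+\to V,\qquad \iota(u)=v_0+\sum_iu_iv_i.\]
This map is affine over $\F_q$ and commutes with $L$. For distinct $x,y\in U$, the point $\iota(x)$ is uniform on $V$, and $\iota(y)-\iota(x)$ is independent of it and uniform on an ideal of index at most $q^{23\eps n}$. Therefore the quantities
\[Y=\{y\in U:\iota(y)\in B\},\qquad S=\sum_{\substack{x,y\in U\\x\ne y}}\rho(\iota(x),\iota(y))\]
satisfy
\[\mathbb{E}\Bigl(|Y|-\frac{2q^d}{\delta}S\Bigr)\ge\tfrac12q^{d-\eps n}-2q^{3d+(23\eps+\eta'-\eta)n}\ge\tfrac14q^{d-\eps n}.\]
Since $|Y|\le q^d$, we can fix $\iota$ so that
\begin{equation}\label{sample}
|Y|\ge\tfrac14q^{d-\eps n},\qquad S\le\delta/2.
\end{equation}
From now on $x,y,z$ denote points of $U$, and we omit $\iota$ from the notation $A_x$, $\Phi_{x,y}$.

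\smallskip\noindent\textbf{Step 3: a matrix of large rank.}
Let $n(x,y,b)$ be the number of $a\in A_x$ with $\Phi_{x,y}(a,b)\in A_{L(x,y)}$. For $y\in Y$, \eqref{diagonal} and \eqref{sample} give
\[\sum_{b\in A_y}\Bigl(n(y,y,b)-\sum_{x\ne y}n(x,y,b)\Bigr)\ge\tfrac12\delta|W|^2.\]
Hence there is $b_y\in A_y$ such that
\begin{equation}\label{by}
n(y,y,b_y)-\sum_{x\ne y}n(x,y,b_y)\ge\tfrac12\delta|W|.
\end{equation}
Set $b_y=0$ for $y\notin Y$. Given $f:U\to\F_q$ supported in $Y$, define a matrix over $\F_q$, with rows and columns indexed by $U\times W$, by
\[M_f\bigl((x,a),(z,c)\bigr)=\sum_{y\in U}f(y)\,\mathbf 1[z=L(x,y)]\,\mathbf 1[c=\Phi_{x,y}(a,b_y)].\]
Consider the submatrix given by $a\in A_x$ and $c\in A_z$. The terms with $y=x$ force $z=x$. Since $a\mapsto\Phi_{x,x}(a,b_x)$ is injective, they form a matrix with at most one nonzero entry in each row and column, whose rank is $\sum_{y\in\supp f}n(y,y,b_y)$. The terms with $y\ne x$ alter at most $\sum_{y\in\supp f}\sum_{x\ne y}n(x,y,b_y)$ entries. By \eqref{by},
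\begin{equation}\label{lower}
\rank M_f\ge\tfrac12\delta|W|\,|\supp f|.
\end{equation}

\smallskip\noindent\textbf{Step 4: choosing $f$.}
We require that, for every monomial $m$ on $W$ of degree at most $\tau n$, the function $y\mapsto f(y)m(b_y)$ on $U$ have degree at most $\frac23(q-1)d$. By the choice of $\tau$ and the remark after \eqref{hoeffding}, this imposes at most
\[e^{\sigma n/64}q^de^{-d/32}\le q^de^{-\gamma n}\le|Y|/2\]
linear conditions on $f$. A vector space of functions always contains a function whose support is at least as large as the dimension of the space. We can therefore choose $f$ with $|\supp f|\ge|Y|/2$. Then \eqref{sample} and \eqref{lower} give
\begin{equation}\label{lowerfinal}
\rank M_f\ge\tfrac1{16}q^d|W|e^{-\gamma n/2}.
\end{equation}

\smallskip\noindent\textbf{Step 5: an upper bound for the rank.}
The indicator of $c=\Phi_{x,y}(a,b)$ is the polynomial
\[\Psi(a,c;x,y,b)=\prod_i\Bigl(1-\bigl(c-\Phi_{x,y}(a,b)\bigr)_i^{\,q-1}\Bigr),\]
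where $i$ runs over the $(r-1)n$ coordinates of $W$. Give weight $1$ to the coordinates of $x$ and $y$, and weight $D^{l-1}$ to the coordinates of $a,b,c$ in level $l$, for $2\le l\le r$. The coordinates of $\kappa_l$ have weighted degree at most $D^{l-1}$. So $\Psi$ has weighted degree at most
\[T=(q-1)n\sum_{l=2}^rD^{l-1},\]
and this remains true after its monomials are reduced. Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ consists of the reduced monomials whose ordinary degree in $(x,y,b)$ is at most $\tau n$. This splits $M_f$ as $M_0+M_1$.

Each monomial of $\Psi_1$ has weight at most $(T-\tau n)/2$ either in $a$ or in $c$. The weight of a uniformly random reduced monomial in $a$ has mean $T/2$, and is a sum of $(r-1)n$ independent variables with values in $[0,qD^r]$. By Hoeffding's inequality, at most $|W|e^{-\gamma n}$ reduced monomials have weight at most $(T-\tau n)/2$. Group the terms of $M_1$ according to their light monomial. A matrix of the form $m(a)G(x,z,c)$ or $m(c)G(x,z,a)$ has rank at most $q^d$. Hence
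\begin{equation}\label{Mone}
\rank M_1\le2q^d|W|e^{-\gamma n}.
\end{equation}

Next, $\Psi_0$ is a sum of at most $e^{\sigma n/64}$ terms $m(b)m'(x,y)H(a,c)$, where $m,m'$ are monomials of degree at most $\tau n$. The contribution of such a term to $M_0$ is the Kronecker product of the $|W|\times|W|$ matrix $H$ with
\[K(x,z)=\sum_{y\in U}f(y)m(b_y)\,m'(x,y)\,\mathbf 1[z=L(x,y)].\]
The last indicator has degree at most $(q-1)\dim U^+\le\frac{25}{24}(q-1)d$. Summation over $y\in U$ annihilates every monomial whose degree in $y$ is less than $(q-1)d$. By the choice of $f$, and since $\tau n\le d/24$, the degree of $K$ is at most
\[\Bigl(\frac23+\frac1{24}+\frac{25}{24}-1\Bigr)(q-1)d=\frac34(q-1)d.\]
Every monomial of $K$ thus has degree at most $\frac38(q-1)d$ in $x$ or in $z$, and \eqref{hoeffding} gives $\rank K\le2q^de^{-d/32}$. It follows that
\begin{equation}\label{Mzero}
\rank M_0\le e^{\sigma n/64}\cdot2q^de^{-d/32}|W|\le2q^d|W|e^{-\gamma n}.
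\end{equation}
For large $n$, \eqref{Mone} and \eqref{Mzero} contradict \eqref{lowerfinal}.
\end{proof}

\subsection{Proof of Theorem \ref{counting}}
We may assume $\eta<1$. We first describe how to \textbf{localize at depth $j$}. Choose a coset $x_*+t^j\OO_N$ in which $A$ has at least its overall density. The formula
\[F(x_*+t^jx_1,\ldots,x_*+t^jx_s)=x_*+t^j\widetilde F(x_1,\ldots,x_s)\]
defines a mean $\widetilde F$ over $\OO_{N-j}$ with no constant term, whose terms of degree $e$ are divisible by $t^{(e-1)j}$. The set $\widetilde A=\{x\in\OO_{N-j}:x_*+t^jx\in A\}$ is at least as dense as $A$, and distinct solutions for $(\widetilde F,\widetilde A)$ give distinct solutions for $(F,A)$.

\smallskip\noindent\textbf{The case $s=2$.}
Fix an integer $R\ge4/\eta$. Let $\eps_1$ be given by Proposition \ref{tower} for $(R,R,\eta)$. Fix an integer $R'\ge1/\eps_1$, and let $\eps_2$ be given by the proposition for $(RR',R,\eta)$. Put
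\[n'=\Bigl\lfloor\frac{N}{(R+1)R'}\Bigr\rfloor,\qquad n=R'n',\qquad j=N-Rn,\]
so that $n\le j\le N/(R+1)+RR'$. Take $\eps$ so small that $\eps N\le\min(\eps_1n,\eps_2n')$ for large $N$. Localizing at depth $j$ gives a mean over $\OO_{Rn}$ of the form
\[\widetilde F(x,y)=(1-\lambda)x+\lambda y+t^nG(x,y),\qquad\deg G\le R.\]
Lift $\lambda$ to $\OO$. One of $\lambda$ and $1-\lambda$ is a unit, so after interchanging $x$ and $y$ if necessary, $1-\lambda$ is a unit.

Suppose that $\lambda$ is not congruent modulo $t^{n'}$ to an element of $\F_q$. Cut the digits into $R$ consecutive blocks of length $n$. Each block of $t^nG(x,y)$ is a polynomial of degree at most $R$ in the earlier blocks of $x$ and $y$. The $l$th block of $(1-\lambda)x+\lambda y$ differs from $(1-\lambda)x_l+\lambda y_l\in\OO_n$ by a linear function of the earlier blocks. So $\widetilde F$ is a triangular mean with $R$ levels, degree $R$ and slope $\lambda$. Proposition \ref{tower} applies because $n'\le\eps_1n$.

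If instead $\lambda\equiv\lambda_0\pmod{t^{n'}}$ with $\lambda_0\in\F_q$, cut the digits into $RR'$ blocks of length $n'$. Then $\widetilde F$ is a triangular mean of degree $R$ and slope $\lambda_0$, and the proposition again applies.

In either case there are at least $q^{2N-2j-\eta n}$ solutions. This is at least $q^{(2-\eta)N}$ for large $N$.

\smallskip\noindent\textbf{The case $s\ge3$.}
We use induction on $s$. Localizing at depth $1$ costs only a bounded factor in the count. So it suffices to find $q^{(s-4\eta/5)N}$ solutions under the assumption that
\[F\equiv\sum_i\lambda_ix_i\pmod t,\qquad\lambda_i\in\F_q,\quad\sum_i\lambda_i=1.\]
If every sum of two of the $\lambda_i$ vanished, then every $\lambda_i$ would vanish, because $q$ is odd and $s\ge3$. We may therefore assume that $\lambda_{s-1}+\lambda_s\ne0$.

For $w\in A^{s-2}$ put
\[g_w(x)=F(w,x,x),\qquad A_w=\{x\in A:g_w(x)\in A\}.\]
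Let $0<\eta_1\le\eta/4$ be small. If $\eps$ is small enough, the induction hypothesis gives $\sum_w|A_w|\ge q^{(s-1-\eta_1)N}$. Hence at least $\frac12q^{(s-2-\eta_1)N}$ values of $w$ satisfy $|A_w|\ge\frac12q^{(1-\eta_1)N}$.

Modulo $t$, the polynomial $g_w$ has degree exactly one. As $t$ is nilpotent, $g_w$ has a compositional inverse in $\OO_N[x]$. Thus $H_w(x,y)=g_w^{-1}(F(w,x,y))$ is a mean in two variables. If $\eta_1$ is small enough, the case $s=2$ provides, for each of our values of $w$, at least $q^{(2-\eta/2)N}$ pairs $x,y\in A_w$ with $H_w(x,y)\in A_w$. For these pairs, $F(w,x,y)=g_w(H_w(x,y))\in A$. Summing over $w$ completes the proof. \qed

\section{Configurations in subsets of $\F_q^\infty$}
We now prove Theorem \ref{main}. Let $c$ be the exponent in Lemma \ref{smoothing}, and let $\eps_0$ be given by Theorem \ref{counting} with $c/4$ in place of $\eta$. We take
\begin{equation}\label{epschoice}
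\eps=\min\Bigl\{\frac{\eps_0}{2},\ \frac{c}{2(s+1)},\ \frac{c\eta}{2s(s+1)}\Bigr\}.
\end{equation}
The constants $C_i$ below may depend on $E$, but $\eps$ does not.

\subsection{Finding approximate solutions}
Let $E$ be compact with $\dim_HE>1-\eps$. By Frostman's lemma \cite[Theorem 8.17]{Mattila}, $E$ supports a probability measure $\mu$ that gives each ball of level $n$ mass at most $C_1q^{-(1-\eps)n}$. In other words, the functions
\[\mu_n(x)=q^n\mu(x+t^n\OO)\]
satisfy $\mu_n\le C_1q^{\eps n}$. Define measures $\nu_n$ on $\OO^s$ by
\[d\nu_n(\mathbf x)=\mu_n(F(\mathbf x))\,d\mu(x_1)\cdots d\mu(x_s).\]
The measure $\nu_n$ is supported on the set of $\mathbf x\in E^s$ for which $F(\mathbf x)$ is within $q^{-n}$ of $E$. Let $\mathcal B=B_1\times\cdots\times B_s$ be a cube of level $m\le n$. Since $\mu_n\circ F$ is constant on cubes of level $n$,
\begin{equation}\label{nuformula}
\nu_n(\mathcal B)=\Lambda(\mathbf 1_{B_1}\mu_{n'},\ldots,\mathbf 1_{B_s}\mu_{n'};\mu_n)\qquad\text{for every }n'\ge n.
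\end{equation}

\subsection{Estimating the main term}
Let $A\subset\OO_N$ be the set of balls of level $N$ on which $\mu_N\ge1/2$. These balls have total $\mu$-measure at least $1/2$. So for large $N$,
\[|A|\ge\frac{q^{(1-\eps)N}}{2C_1}\ge q^{(1-\eps_0)N}.\]
Theorem \ref{counting}, applied to the reduction of $F$ modulo $t^N$, and \eqref{nuformula} give
\begin{equation}\label{mainterm}
\nu_N(\OO^s)\ge2^{-s-1}q^{-cN/4}.
\end{equation}

\subsection{Estimating the error term}
By \eqref{nuformula}, for $n\ge m$,
\[\nu_{n+1}(\mathcal B)-\nu_n(\mathcal B)=\Lambda(\mathbf 1_{B_1}\mu_{n+1},\ldots,\mathbf 1_{B_s}\mu_{n+1};\mu_{n+1}-\mu_n).\]
The last function has integral zero on every ball of level $n$. By Lemma \ref{smoothing} and \eqref{epschoice}, the difference is at most $C_2q^{-cn/2}$ in absolute value. Thus $\nu_n(\mathcal B)$ converges for every cube, and $\nu_n$ converges weakly to a measure $\nu$ with
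\begin{equation}\label{errorterm}
|\nu(\mathcal B)-\nu_n(\mathcal B)|\le C_3q^{-cn/2}\qquad(n\ge m).
\end{equation}
Since $E$ is closed, $\nu$ is supported on $\{\mathbf x\in E^s:F(\mathbf x)\in E\}$. Comparing \eqref{mainterm} with \eqref{errorterm} for $\mathcal B=\OO^s$ and $n=N$ large, we see that $\nu\ne0$.

\subsection{The dimension of the set of solutions}
For a cube $\mathcal B$ of level $m$, take $n=\lceil2sm/c\rceil$. Then \eqref{nuformula}, \eqref{errorterm} and \eqref{epschoice} give
\[\nu(\mathcal B)\le q^{-sm}(C_1q^{\eps n})^{s+1}+C_3q^{-sm}\le C_4q^{-(s-\eta)m}.\]
By the mass distribution principle, the set of solutions has Hausdorff dimension at least $s-\eta$.

Finally, $F\ne x_i$ because $F$ is not fl.at. So the series $\prod_{i<j}(x_i-x_j)\prod_i(F-x_i)$ is nonzero. By Lemma \ref{sublevel}, its zero set has dimension less than $s-\eta$ once $\eta$ is small enough. Any solution outside this zero set consists of distinct points. \qed

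\section{Polynomials of degree less than $q$}
Theorem \ref{classification} requires two more lemmas. We use repeatedly that a polynomial of degree less than $q$ is independent of $x_i$ if its derivative in $x_i$ vanishes.

\begin{lemma}\label{separable}
A flat polynomial mean of degree less than $q$ is a sum of polynomials in one variable.
\end{lemma}
\begin{proof}
Discard the variables that do not appear in $F$. We may assume that at least two remain. All the $\varphi_i$ in \eqref{flat} are then nonzero. By specializing all variables but one, we see that they are rational functions. We work over an algebraic closure of $\F_q((t))$.

We first show that the $\varphi_i$ are polynomials. Suppose that $\varphi_i$ has a pole at $\alpha$. By \eqref{flat}, $\partial_jF$ vanishes on the hyperplane $x_i=\alpha$ for every $j\ne i$. So $F$ is constant on this hyperplane, with value $F(\alpha,\ldots,\alpha)=\alpha$.

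Fix $j\ne i$. If $\varphi_j$ had a pole at $\beta$, then $F$ would equal $\beta$ on $x_j=\beta$. The two hyperplanes meet, so $\beta=\alpha$. Every partial derivative of $F$ would then vanish at $(\alpha,\ldots,\alpha)$, contrary to \eqref{sumone}. Hence $\varphi_j$ is a polynomial. It follows that $\partial_iF=(\varphi_i/\varphi_j)\partial_jF$ has smaller degree in $x_j$ than $F$ has. So the leading coefficient of $F$, as a polynomial in $x_j$, is independent of $x_i$. But this coefficient vanishes at $x_i=\alpha$, which is a contradiction.

Polynomials in different variables are coprime, so $\varphi_i(x_i)$ divides $\partial_iF$. In particular $\varphi_i$ has an antiderivative $\Phi_i$ of degree less than $q$. Put $S=\sum_i\Phi_i(x_i)$. We claim that every polynomial $G$ of degree less than $q$ that satisfies \eqref{flat} in place of $F$ is a polynomial in $S$.

We argue by induction on $\deg G$. If $G$ is not constant, then $\rho=\partial_iG/\varphi_i$ is a nonzero polynomial that does not depend on the choice of $i$, and $\deg\rho\le\deg G-\deg S$. Equality of mixed partial derivatives shows that $\rho$ also satisfies \eqref{flat}. So $\rho=h'(S)$ for a polynomial $h$ with $\deg h(S)\le\deg G$. The polynomial $G-h(S)$ has zero gradient and degree less than $q$, so it is constant. This proves the claim.

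Thus $F=h(S)$ for some $h$. The identity $x=h(S(x,\ldots,x))$ forces $h$ to be linear.
\end{proof}

The next construction is a variant of those in \cite{Fraser16,Keleti}.

\begin{lemma}\label{avoid}
Let $F=\sum_{i=1}^s\Phi_i(x_i)$, where each $\Phi_i\in\OO[x]$ has degree less than $q$. There is a compact set of Hausdorff dimension $1$ that contains no distinct points $x_0,\ldots,x_s$ with $x_0=F(x_1,\ldots,x_s)$.
\end{lemma}
\begin{proof}
Put $\Phi_0(x)=-x$. Choose a small ball $B_*$ about a point at which every nonconstant $\Phi_i$ has nonzero derivative. On $B_*$, each nonconstant $\Phi_i$ multiplies distances by a constant $q^{-v_i}$. So for large $n$, once the first $n-v_i$ digits of $x\in B_*$ are fixed, the $n$th digit of $\Phi_i(x)$ is a bijective function of the next digit of $x$.

List all tuples $(B_0,\ldots,B_s)$ of disjoint balls in $B_*$. For the $k$th tuple, choose $n_k$ so that $n_k-\max_iv_i$ exceeds $n_{k-1}$, $2^k$ and the levels of its balls. Choose $e_0,\ldots,e_s\in\F_q$ with nonzero sum, taking $e_i$ to be the $n_k$th digit of $\Phi_i$ when $\Phi_i$ is constant. Impose the condition that the $n_k$th digit of $\Phi_i(x)$ equal $e_i$ whenever $x\in B_i$. Let $E\subset B_*$ be the compact set of points that satisfy all these conditions.

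Each stage prescribes at most one digit of $x$ in terms of its earlier digits. Choosing the other digits uniformly at random gives a probability measure on $E$ under which balls of level $n$ have mass $q^{-n+O(\log n)}$ or zero. Hence $\dim_HE=1$. Any $s+1$ distinct points of $E$ lie in the balls of some tuple, say the $k$th, and then the $n_k$th digit of $\sum_{i=0}^s\Phi_i(x_i)$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Statement 3 implies statement 1 by Lemma \ref{separable} and Theorem \ref{main}, and statement 1 clearly implies statement 2. Suppose that statement 3 fails. If $F(x,\ldots,x)\ne x$ for some $x\in\OO$, then a small ball about $x$ contains no solution. Otherwise $F$ is a sum of polynomials in one variable, and Lemma \ref{avoid} applies. In both cases statement 2 fails.
\end{proof}

\section{Concluding Remarks}\label{remarks}
Theorem \ref{classification} is false over $\mathbb{R}$, as the self-similar Behrend set mentioned in \cite{Shmerkin} shows. Let $\mathcal D\subset\{1,\ldots,n\}$ be a progression-free set of size $n^{1-o(1)}$. Let $E$ consist of the numbers whose digits in base $b=4n+1$ all lie in $\mathcal D$. Then $\dim_HE=1-o(1)$. Suppose that $x_1,x_2,x_3\in E$ are not all equal, and that their digits first disagree in position $k$. Then
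\[|x_1-2x_2+x_3|\ge\tfrac12b^{-k},\qquad|x_2-x_1|\le\tfrac14b^{1-k}.\]
For the triple $x,\ x+y,\ x+2y+y^2$ with $y\ne0$, this gives $|y|\ge2/b$. So a small piece of $E$, which has the same dimension as $E$, contains no such triple.

The same construction can be carried out in $\F_q^\infty$, starting from a progression-free subset of $\F_q^n$. Theorem \ref{classification} therefore implies the qualitative form of the Ellenberg--Gijswijt theorem. For the same reason, an analogue for patterns tangent to a four-term progression would imply an exponential saving for four-term progressions in $\F_q^n$. Our method does not reach those patterns.

We have not determined the critical dimension for any nonlinear equation. For a polynomial satisfying the conditions of Theorem \ref{classification}, it is at least $1/\deg F$ by \cite{Fraser16}. We have shown that it is less than $1$, but the value of $\eps$ given by the proof is very small.

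\end{document}
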